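\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\cell}{\mathrm{cell}}
\newcommand{\Hash}{\mathrm{Hash}}
\newcommand{\Eval}{\mathrm{Eval}}
\newcommand{\Locate}{\mathrm{Locate}}

\title{Robust Hashing of Euclidean Distances in Nearly Optimal Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study adversarially robust hashing for the Euclidean distance: map the points of $\{-\Phi\ldots\Phi\}^d$ to short digests from which distances can be estimated up to a factor $\xi$, so that no efficient adversary who knows the hash function can find a pair with a wrong estimate. The previous construction, due to Bogdanov, Rosen, Vafa and Vaikuntanathan, has distortion proportional to $\Phi$ and relies on a new hardness conjecture. We show that the right digest length is essentially $d/\xi$ bits. For $\Phi\ge d^2$, a polynomial-time attack breaks every hash function with $o(d/\xi)$-bit digests, whatever cryptography it uses. Conversely, in the random oracle model, $\tilde O(d/\xi^{1-o(1)})$ bits suffice for all $\xi\le\sqrt d$. Assuming only collision-resistant hashing, which is necessary, we get the same bound when one of the two points is given in the clear, and $\tilde O(d/\xi^{1/2-o(1)})$ bits when both are hashed.
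\end{abstract}

\section{Introduction}

A robust distance hash is a public function that maps each point of $\{-\Phi\ldots\Phi\}^d$ to a short digest, together with an algorithm that estimates the distance between two points from their digests, up to a factor $\xi$. The points are chosen by an adversary who knows the function. Once the digests are shorter than the points, some pairs necessarily receive wrong estimates, and the requirement is that such pairs be hard to find. The general notion, called robust property-preserving hashing, was introduced by Boyle, LaVigne and Vaikuntanathan~\cite{BLV19}. The Euclidean case is motivated by the comparison of images and semantic embeddings, where the hash functions in use are vulnerable to adversarial inputs (see~\cite{AZK25,BRVV25}).

The problem is well understood for the exact Hamming distance~\cite{FS21,FLS22,HLTW22}, and there is a construction for an asymmetric $\ell_1$ predicate with one-sided robustness~\cite{AZK25}. The digests in these works grow linearly with the distance threshold, so they compress only when the threshold is small. For the Euclidean distance, Bogdanov, Rosen, Vafa and Vaikuntanathan~\cite{BRVV25} analyzed a rounded Johnson-Lindenstrauss projection. Table~\ref{tbl} compares their tradeoff with ours.

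\begin{table}[h]
\centering
\begin{tabular}{|l|l|l|}
\hline
 & Bits per digest & Comments\\
\hline
No compression & $O(d\log\Phi)$ & \\
\cite{BRVV25} & $\tilde O(\Phi d/\xi)$ & Conjecture on contracting hypergrid vectors\\
\hline
Theorem~\ref{thm:lb} & $\Omega(d/\xi)$ & Every scheme, for $\Phi\ge d^2$\\
Theorem~\ref{thm:ro} & $\tilde O(d/\xi^{1-o(1)}+\xi)$ & Random oracle\\
Theorem~\ref{thm:crh} & $\tilde O(d/\xi^{1/2-o(1)})$ & Collision resistance\\
Theorem~\ref{thm:crh} & $\tilde O(d/\xi^{1-o(1)})$ & Collision resistance, one point in the clear\\
\hline
\end{tabular}
\caption{Robust Euclidean hashing with distortion $\xi$. The notation $\tilde O$ hides factors polynomial in the security parameter and in $\log(d\Phi)$. In the last three rows, $\xi\le d$.}
\label{tbl}
\end{table}

The existing results leave the problem open in both directions. A projection to $t<d$ coordinates has distortion about $\Phi d/t$ in~\cite{BRVV25}, which grows with the precision of the data. This bound is conditional on the optimality of a particular online algorithm. Their reduction from worst-case lattice problems only yields a distortion bound above $\Phi\sqrt d$, which is trivial. On the negative side, the attacks of~\cite{HW13,CS26} are for linear sketches, and the lower bounds for general digests in~\cite{BLV19,HLTW22} are for exact or nearly exact predicates.

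\paragraph{Our results}
We determine the tradeoff between digest length and distortion up to lower-order factors. We call a scheme \emph{two-input} if the estimate is computed from two digests, and \emph{one-input} if it is computed from one digest and one point (see Section~\ref{sec:formal} for the definitions). Our first result is an attack on both kinds.

\begin{theorem}\label{thm:lb}
Let $\Phi\ge d^2$, $\xi\ge1$ and $1\le m\le d/(2000\xi)$. There is a randomized $\mathrm{poly}(d)$-time algorithm that, given black-box access to any one-input or two-input scheme with $m$-bit digests, under any key, finds a pair that violates distortion $\xi$ with probability at least $1/4$.
\end{theorem}

The proof is in Appendix~\ref{sec:lb}. Since the attack is black-box, it also applies in the random oracle model, where we can match it. Let $\lambda$ be the security parameter and let $\Gamma=\lambda\log(d\Phi)$.

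\begin{theorem}\label{thm:ro}
Let $2\le k\le d$ be a power of two. In the random oracle model, there is a two-input scheme with distortion $k\cdot2^{O(\log^{2/3}k)}$ and digests of
\[ O\left(\Gamma\left(\frac dk+k\right)\right)\;\;\text{bits.} \]
An adversary that makes $Q$ oracle queries succeeds with probability at most $(Q+d)^{O(1)}2^{-\Omega(\lambda)}$.
\end{theorem}

For example, let $d^2\le\Phi\le d^{O(1)}$ and $\xi=d^c$ with $0<c\le1/2$. Taking $\lambda=\log^2d$, the two theorems show that the optimal digest length against $\mathrm{poly}(d)$-time adversaries in this model is $d^{1-c\pm o(1)}$.

Any compressing scheme is a collision-resistant hash function, as observed in~\cite{BRVV25}. Our next theorem shows that this minimal assumption is sufficient.

\begin{theorem}\label{thm:crh}
Let $2\le k\le d$ be a power of two, and assume that collision-resistant hash functions with $\lambda$-bit outputs exist. There are robust schemes with distortion $k\cdot2^{O(\log^{2/3}k)}$ whose digests have
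\[ O\left(\Gamma\,\frac dk\right)\;\text{bits (one-input)}\qquad\text{and}\qquad O\left(\Gamma^{3/2}\frac d{\sqrt k}\right)\;\text{bits (two-input).} \]
\end{theorem}

The proofs are in Sections~\ref{sec:ro} and~\ref{sec:crh}, respectively. The one-input bound matches Theorem~\ref{thm:lb} up to a factor of $\Gamma\xi^{o(1)}$, for all $\xi\le d$. For two-input schemes, we do not determine the optimal exponent without a random oracle, or when $\xi\gg\sqrt d$. We also note that our estimates are computed by a general polynomial-time algorithm, as in~\cite{BLV19}, whereas in~\cite{BRVV25} the estimate is simply the distance between the digests.

\paragraph{Our techniques}
The constructions split a point into blocks of $k$ coordinates. For every block and scale, the digest stores a hash of a coarse location, which a nearby point is able to reproduce. This is similar to the surrogate hashing of Indyk and Wagner~\cite{IW18}. Against an adversary, \emph{every} nearby point must reproduce the location, so the digest also names a partition of $\R^k$ in which the block lies deep inside its cell (compare~\cite{DGK20}). The distortion is the ratio between the diameter of a cell and this depth. The consistent hashing schemes of~\cite{CFJ22} achieve a near-linear ratio in exponential time, and ratio $k^{1.5}$ in polynomial time. We need ratio $k^{1+o(1)}$ in polynomial time, along with a resistance to noise of the kind studied in~\cite{KORW08}. We get both by applying the exponential shifts of Miller, Peng and Xu~\cite{MPX13} along a binary tree of coordinates.

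When both points are hashed, neither knows which partition the other has chosen. In the standard model we arrange the partitions in a square table. One point answers for a full row, and the other for one entry of every row, as in grid quorum systems~\cite{CAA92}. With a random oracle we can do better. Each digest reveals a few blocks, chosen by hashing the point itself in the style of~\cite{FS86}, and these are checked against the other digest. The point that was fixed later has an unpredictable sample, which ensures that far pairs are caught. The adversary may concentrate a small perturbation on the sample of the earlier point, but that sample is checked in the partitions of the later point, which are fresh and resist noise.

The attack adds Gaussian noise of norm about $\sqrt m$ to a Gaussian point $x$ of norm about $\sqrt d$, and considers whether the result is usually declared near $x$. If it is not, we find a point within distance $O(m/\sqrt d)$ of $x$ that is declared far. This step is a version of computational concentration of measure~\cite{EMM20} and of the algorithmic Talagrand inequality of~\cite{BEMN25}, with a failure probability small enough for a union bound over all digests. If it is, we find a point at distance $\Omega(\sqrt d)$ that is declared near, by applying hypercontractivity one coordinate at a time. Each case gains a factor of $\sqrt{d/m}$, so the distortion is $\Omega(d/m)$.

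\section{Formal Problem Statements}\label{sec:formal}

Points lie in $\{-\Phi\ldots\Phi\}^d$, the norm $\norm\cdot$ is Euclidean, and logarithms are in base $2$. In the upper bounds we assume $\lambda\ge\log(d\Phi)$. A scheme consists of a randomized algorithm that generates a public key, and deterministic algorithms $\Hash$ and $\Eval$ that have access to the key. All three run in time $\mathrm{poly}(d,\lambda)$, and $\Hash$ outputs $m$ bits.

\paragraph{Problem 1 -- Two-input hashing:}
The estimate for a pair $(x,y)$ is $\Eval(\Hash(x),\Hash(y))$.

\paragraph{Problem 2 -- One-input hashing:}
The estimate for a pair $(x,y)$ is $\Eval(\Hash(x),y)$.

\medskip
In both problems, a pair \emph{violates distortion $\xi$} if its estimate is outside the interval $[\norm{x-y},\,\xi\norm{x-y}]$. The scheme is \emph{robust} if, for $d=\mathrm{poly}(\lambda)$, every polynomial-time adversary that receives the key outputs a violating pair with probability negligible in $\lambda$. In the random oracle model, all parties can also query a random function. A two-input scheme is in particular a one-input scheme.

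\section{Basic Partition}\label{sec:partition}

All of our schemes use the following random partition. It has an integer scale $\Delta$, and it may refuse to locate a point by returning $\bot$. The index $\ell$ specifies how deep inside its cell the point has to be. The proofs for this section appear in Appendix~\ref{sec:deferred}.

\begin{lemma}\label{lem:main}
For every power of two $k\ge2$ there is $\epsilon=2^{-O(\log^{2/3}k)}\in(0,1)$ with the following property. For every integer $M\ge1$ and power of two $\Delta\ge1$, there is a $\mathrm{poly}(k,\log(M\Delta))$-time algorithm that takes a bit string (the seed), a point $x\in\{-M\ldots M\}^k$ and $\ell\in\{0,1,2\}$, and outputs $\cell_\ell(x)\in\Z^k\cup\{\bot\}$, such that:
\begin{enumerate}
\item[(i)] For every seed, if $\cell_\ell(x)=\cell_{\ell'}(y)\ne\bot$, then $\norm{x-y}\le2\Delta\sqrt k$.
\item[(ii)] For every seed, if $\cell_\ell(x)\ne\bot$ and $\norm{x-y}\le\epsilon\Delta/\sqrt k$, then $\cell_{\ell'}(y)=\cell_\ell(x)$ for all $\ell'<\ell$.
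\item[(iii)] If $\norm{x-y}\le\epsilon\Delta$, then $\cell_0(y)=\cell_2(x)\ne\bot$ with probability at least $0.9$ over a uniform seed.
\end{enumerate}
\end{lemma}

\subsection{Energy Tree}

\paragraph{Notation}
Let $h=\log k$, $\alpha=1/\lceil h^{1/3}\rceil$ and $q=31/32$. Let $L=O(\alpha^{-1}\log(2/\alpha))$ be the least positive integer with $36\alpha^{-2}q^{\alpha L/4}\le1/100$. Set
\[ u_j=\frac{\alpha}{40L}(1+\alpha)^{-j}\quad(0\le j\le h),\qquad K=\left\lceil400k\,q^{-2L/\alpha}\right\rceil . \]
Then $u_h=2^{-O(h^{2/3})}$, and $K=k\cdot2^{O(h^{2/3}\log(2h))}\le k^{O(1)}$.

\paragraph{Bonuses and energies}
Take a complete binary tree whose leaves, at level $0$, are the $k$ coordinates. We identify a node $\nu$ with the set of coordinates below it, and call the vectors $a\in\Z^\nu$ its \emph{labels}. Each label of a node at level $j\ge1$ receives a \emph{bonus} $B_\nu(a)\in\{0,u_j,\ldots,Lu_j\}$. We say that the bonuses are \emph{fully random} if they are independent and $\Pr[B_\nu(a)\ge iu_j]=q^i$ for $i=0,\ldots,L$.

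Fix $z\in\R^k$. The \emph{energy} of a label $a$ at leaf $i$ is $E_i^z(a)=(z_i-a)^2$. At a node $\nu$ with children $\nu',\nu''$, the energy of $a=(a',a'')$ is
\[ E^z_\nu(a)=E^z_{\nu'}(a')+E^z_{\nu''}(a'')-B_\nu(a). \]
The \emph{excess} of $a$ is $e^z_\nu(a)=E^z_\nu(a)-\min_bE^z_\nu(b)$. The cell of $z$ will be the label of least energy at the root.

\paragraph{Lists and candidates}
For a \emph{margin} $t\in[0,u_h]$, let
\[ W_j(t)=t+L(u_{j+1}+\cdots+u_h)\le2Lu_j/\alpha . \]
The \emph{list} of a node $\nu$ at level $j$ consists of its labels with excess at most $W_j(t)$. The \emph{candidates} at leaf $i$ are the integers within distance $1$ of $z_i$. The candidates at an internal node are the pairs of labels from the lists of its children.

\begin{lemma}\label{lem:cand}
Every label in a list is a candidate. Every label $a$ in the list of leaf $i$ satisfies $|z_i-a|\le0.55$. Hence every candidate $a$ at a node $\nu$ satisfies $\norm{z_\nu-a}_\infty\le1$.
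\end{lemma}

\subsection{Point Location}

By Lemma~\ref{lem:cand}, the lists can be computed from the leaves up, by scanning the candidates. The procedure $\Locate(z,t)$ does so, and returns $\bot$ as soon as the total size of the lists exceeds $K$. At the end it returns the label in the list of the root if there is exactly one, and $\bot$ otherwise. It scans at most $K^2$ candidates in total.

\begin{lemma}\label{lem:success}
With fully random bonuses, every $z$ satisfies $\Pr[\Locate(z,u_h)=\bot]\le0.09$.
\end{lemma}

\begin{lemma}\label{lem:stable}
Let $0\le t'\le t\le u_h$ and $\norm\delta_\infty\le0.4$. Suppose that $\Locate(z,t)\ne\bot$, and that in this run every candidate $a$ at every node $\nu$ satisfies $|\langle\delta_\nu,z_\nu-a\rangle|\le(t-t')/4$. Then $\Locate(z+\delta,t')=\Locate(z,t)$.
\end{lemma}

\paragraph{Seeds}
A seed specifies a diagonal sign matrix $R$, a shift $\sigma\in\{0,\ldots,\Delta-1\}^k$, and the bonuses. We define
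\[ \cell_\ell(x)=\Locate\left(\frac{Rx+\sigma}\Delta,\ \frac{\ell u_h}2\right),\qquad \epsilon=\frac{u_h}{8\sqrt{\ln(200K^2)}} . \]
Only labels with entries bounded by $M+2$ are ever scanned, and all other labels get bonus $0$. The remaining bonuses are generated by a $2K^2$-wise independent function from pairs $(\nu,a)$ to strings of $5L$ bits, such as a random polynomial over a binary field. The bonus is $u_j$ times the number of leading nonzero $5$-bit words in the string, so it has the required distribution.

\section{Hashing from Collision Resistance}\label{sec:crh}

In this section we prove Theorem~\ref{thm:crh}. Pad the points with zeros so that $k$ divides $d$, and split them into $d/k$ blocks. The \emph{scales} are the powers of two from $1$ up to the first one that exceeds $20k\Phi\sqrt d/\epsilon$. Their number is $J=O(\log(d\Phi))$. Let
\[ p=\left\lceil\sqrt{k\log(2\Phi+1)+\log J+\lambda}\right\rceil=O(\sqrt{k\Gamma}). \]
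The key contains a collision-resistant function $H$ and, for every scale, a $p\times p$ table of independent seeds for Lemma~\ref{lem:main} with $M=\Phi$.

Call the key \emph{good} if for every scale and every $w\in\{-\Phi\ldots\Phi\}^k$, some seed in the table has $\cell_2(w)\ne\bot$. By property (iii) with $x=y=w$, the key fails to be good with probability at most $J(2\Phi+1)^k10^{-p^2}\le2^{-\lambda}$. We assume from now on that it is good.

For each block $w$, the digest contains $H(w)$ and one \emph{record} per scale, as follows. Whenever a cell is $\bot$ we write $\bot$ in place of its hash, and $\bot$ never matches anything.

\paragraph{One-input records}
The record names the first seed with $\cell_2(w)\ne\bot$, and stores $H(\cell_2(w))$. The pair of blocks $(w,w')$ \emph{matches} at this scale if, under the named seed, $H(\cell_0(w'))$ equals the stored value.

\paragraph{Two-input records}
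The record has two parts.
\begin{enumerate}
\item It names the first row that contains a seed with $\cell_2(w)\ne\bot$, and stores $H(\cell_0(w))$ for all $p$ seeds in that row.
\item For every row, it names the first seed with $\cell_1(w)\ne\bot$, if there is one, and stores $H(\cell_1(w))$ for that seed.
\end{enumerate}
To compare $w$ with $w'$, take the row named in the first part for $w$, and the seed in that row named in the second part for $w'$. The pair \emph{matches} if this seed exists and the two hash values stored for it are equal.

\paragraph{Algorithm Estimate Distance:}
\begin{enumerate}
\item For each pair $(w,w')$ of corresponding blocks, the block estimate is $0$ if $H(w)=H(w')$. Otherwise it is $2\Delta\sqrt k$, where $\Delta$ is the smallest scale at which the pair matches.
\item Return the Euclidean norm of the vector of block estimates.
\end{enumerate}

\paragraph{Analysis.}
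Both kinds of records have the following guarantee.

\begin{lemma}\label{lem:match}
If $\norm{w-w'}\le\epsilon\Delta/\sqrt k$, then $(w,w')$ matches at scale $\Delta$. If it matches and $\norm{w-w'}>2\Delta\sqrt k$, then a collision of $H$ can be computed efficiently from $w$ and $w'$.
\end{lemma}
\begin{proof}
For one-input records the first claim is property (ii). For two-input records, the row named by $w$ contains a seed with $\cell_2(w)\ne\bot$. By (ii), that seed has $\cell_1(w')\ne\bot$. Therefore $w'$ names some seed in this row, possibly a different one. Applying (ii) to the named seed, with the roles of the blocks exchanged, gives $\cell_0(w)=\cell_1(w')$.

For the second claim, a match exhibits a cell of $w$ and a cell of $w'$, under the same seed, that have equal hashes. By (i) these cells are distinct.
\end{proof}

\paragraph{Proof of Theorem~\ref{thm:crh}.}
Equal blocks get the estimate $0$. Consider two blocks at distance $D>0$, so that $1\le D\le2\Phi\sqrt k$. There is a scale between $D\sqrt k/\epsilon$ and $2D\sqrt k/\epsilon$, and by Lemma~\ref{lem:match} the blocks match at that scale. Hence their estimate is at most $4kD/\epsilon$. It is at least $D$ unless the blocks yield a collision of $H$. Summing the squares over the blocks, every pair that violates distortion $4k/\epsilon$ yields a collision, so the scheme is robust.

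There are $Jd/k$ records. Since $\log p=O(\lambda)$, a one-input record takes $O(\lambda)$ bits and a two-input record takes $O(p\lambda)$ bits. This gives the stated lengths. \qed

\section{Hashing with a Random Oracle}\label{sec:ro}

In this section we prove Theorem~\ref{thm:ro}. We may assume that $k$ exceeds a large constant, since this affects the bounds by constant factors. We may also assume $d>\lambda k$, as otherwise the point itself is a digest of $O(\Gamma k)$ bits.

We will inspect only a sample of the blocks, so we first spread every difference vector over many of them. Let $C$ be a large constant, and let $n$ be the power of two with $Cd\le nk<2Cd$. The key consists of independent uniform matrices $A_1,\ldots,A_n\in\{\pm1\}^{k\times d}$, and the $i$th block of $x$ is now $A_ix$.

\begin{lemma}\label{lem:frame}
With probability $1-2^{-\Omega(d)}$, every $\delta\in\R^d$ and every $I\subseteq[n]$ with $|I|\ge n/2$ satisfy
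\[ \frac{nk}8\norm\delta^2\le\sum_{i\in I}\norm{A_i\delta}^2\le4nk\norm\delta^2 . \]
\end{lemma}
\begin{proof}
By~\cite[Theorem 5.39]{Ver12}, for some absolute constants $C_0,c_0>0$, all singular values of a random $N\times d$ sign matrix lie within $C_0\sqrt d+t$ of $\sqrt N$, with probability at least $1-2e^{-c_0t^2}$. Apply this to the rows indexed by $I$, with $t=\sqrt{nk}/8$ and $C\ge64C_0^2$. The singular values then lie between $0.45\sqrt{nk}$ and $1.25\sqrt{nk}$. Since $k$ is large, we can take a union bound over the $2^n$ sets $I$.
\end{proof}

Let $s=\max\{n/k,2^{\lceil\log\lambda\rceil}\}$. As $n>C\lambda$, the integer $s$ divides $n$. Fix a partition of $[n]$ into $s$ groups of equal size. A \emph{sample} consists of one independent uniform element from each group. We use the scales of Section~\ref{sec:crh}, and Lemma~\ref{lem:main} with $M=d\Phi$.

The oracle provides three independent random functions: $H$ and $O_1$ with $\lambda$-bit outputs, and $O_2$ with long outputs. The \emph{fingerprint} of $x$ is $\tau_x=O_1(x)$, and its \emph{coins} are $O_2(\tau_x)$. The coins specify a sample $S_x$, and an independent seed for every block and scale. The digest of $x$ contains:
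\begin{itemize}
\item The fingerprint $\tau_x$.
\item For every block $i$ and scale, the value $H(\cell_2(A_ix))$ under the corresponding seed, or $\bot$ if the cell is $\bot$.
\item The blocks $A_ix$ for $i\in S_x$, in full.
\end{itemize}
Its length is $O(nJ\lambda+sk\log(d\Phi))=O(\Gamma(d/k+k))$.

\paragraph{Evaluation algorithm.}
\begin{enumerate}
\item If $\tau_x=\tau_y$, return $0$. Otherwise, recover the coins of both points.
\item Say that block $i$ of $y$ \emph{confirms} $x$ at scale $\Delta$ if, under the seed of $x$ for $(i,\Delta)$, the cell $\cell_0(A_iy)$ is not $\bot$ and its hash is the one stored by $x$. This can be checked for $i\in S_y$. Define confirmation of $y$ by blocks of $x$ symmetrically.
\item Say that $\Delta$ \emph{passes} if at least $0.7s$ of the blocks in $S_y$ confirm $x$, and at least $0.7s$ of the blocks in $S_x$ confirm $y$.
\item Return $6\Delta$ for the smallest scale that passes (or $0$ if none does).
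\end{enumerate}

\paragraph{Analysis.}
Fix a key that satisfies Lemma~\ref{lem:frame}. Call the coins of $x$ \emph{regular} if, at every scale, at most $0.15n$ blocks have $\cell_2(A_ix)=\bot$. By property (iii) and Hoeffding's inequality, uniform coins are regular except with probability $Je^{-\Omega(n)}=O(2^{-\Omega(\lambda)})$.

\begin{lemma}\label{lem:fresh}
Fix points $x\ne y$ and regular coins for $x$. Let $D=\norm{x-y}$ and $D_i=\norm{A_i(x-y)}$. If the coins of $y$ are uniform, then except with probability $O(2^{-\Omega(\lambda)})$, the following hold at every scale $\Delta$, for every choice of $H$.
\begin{enumerate}
\item[(a)] If $D>6\Delta$, then fewer than $0.7s$ indices $i\in S_y$ have $D_i\le2\Delta\sqrt k$.
\item[(b)] If $\Delta\ge10kD/\epsilon$, then $\Delta$ passes.
\end{enumerate}
\end{lemma}
\begin{proof}
Each step below uses Hoeffding's inequality and fails with probability $e^{-\Omega(s)}$. Since $s\ge\lambda$ and $J=O(\lambda)$, we can take a union bound over the scales.

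For (a), suppose that half of the indices in $[n]$ had $D_i\le2\Delta\sqrt k$. Lemma~\ref{lem:frame} would give $nkD^2/8\le4nk\Delta^2$, and so $D\le6\Delta$. Hence fewer than half do, and the expected number of them in $S_y$ is below $0.5s$.

For (b), Lemma~\ref{lem:frame} gives
\begin{equation}\label{eq:budget}
\sum_{i=1}^nD_i^2\le4nkD^2\le0.04\,\frac nk\,\epsilon^2\Delta^2 .
\end{equation}
First consider the sample of $y$. By~\eqref{eq:budget}, at most $0.04n$ indices have $D_i>\epsilon\Delta/\sqrt k$. By regularity and property (ii), at least $0.81n$ blocks of $y$ confirm $x$. This set of blocks is independent of $S_y$, so $S_y$ contains at least $0.7s$ of them.

Next consider the sample of $x$, which is fixed. By~\eqref{eq:budget}, at most $0.04n/k\le0.04s$ indices have $D_i>\epsilon\Delta$. By property (iii), each of the other blocks in $S_x$ confirms $y$ with probability at least $0.9$, independently, over the seeds of $y$. The expected number of confirmations is at least $0.86s$, so there are at least $0.7s$.
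\end{proof}

\paragraph{Proof of Theorem~\ref{thm:ro}.}
We may assume that the adversary hashes and evaluates its output pair, and that it follows each query $O_1(x)$ by the query $O_2(\tau_x)$. It then makes $Q'=O(Q+d\lambda)$ queries. Except with probability $O(Q'^22^{-\lambda})$, it sees no collision of $H$, and each new fingerprint differs from all earlier fingerprints and all earlier queries to $O_2$.

When a fingerprint is new in this sense, the corresponding coins are uniform conditioned on everything that came before. This includes the point itself, all earlier points, and their coins. Take a union bound over the queries and pairs of queries. Except with probability $O(Q'^22^{-\Omega(\lambda)})$, all queried points have regular coins, and Lemma~\ref{lem:fresh} holds for every two queried points, with the later one in the role of $y$.

Now consider the output pair. If $x=y$, the estimate is $0$. Otherwise, as the algorithm is symmetric, we may assume that $y$ was queried later. There is a scale between $10kD/\epsilon$ and $20kD/\epsilon$, and it passes by (b). So the estimate is at most $120kD/\epsilon$. In the absence of collisions, property (i) shows that every confirming block has $D_i\le2\Delta\sqrt k$. By (a), no scale with $6\Delta<D$ passes, so the estimate is at least $D$. The distortion is thus at most $120k/\epsilon$. \qed

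\begin{thebibliography}{KORW08}\small
\bibitem[AZK25]{AZK25} H.~Asghar, C.~Zhang and D.~Kaafar. Property-preserving hashing for $\ell_1$-distance predicates: Applications to countering adversarial input attacks. arXiv:2504.16355, 2025.
\bibitem[BEMN25]{BEMN25} S.~Beigi, O.~Etesami, M.~Mahmoody and A.~Najafi. New algorithmic directions in optimal transport and applications for product spaces. ISAAC 2025. arXiv:2509.21502.
\bibitem[BG99]{BG99} S.~Bobkov and F.~G\"otze. Exponential integrability and transportation cost related to logarithmic Sobolev inequalities. J.~Funct.~Anal.~163, 1999.
\bibitem[BLV19]{BLV19} E.~Boyle, R.~LaVigne and V.~Vaikuntanathan. Adversarially robust property-preserving hash functions. ITCS 2019.
\bibitem[BRVV25]{BRVV25} A.~Bogdanov, A.~Rosen, N.~Vafa and V.~Vaikuntanathan. Adaptive robustness of hypergrid Johnson-Lindenstrauss. arXiv:2504.09331, 2025.
\bibitem[CAA92]{CAA92} S.~Y.~Cheung, M.~Ammar and M.~Ahamad. The grid protocol: A high performance scheme for maintaining replicated data. IEEE Trans.~Knowl.~Data Eng.~4, 1992.
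\bibitem[CFJ+22]{CFJ22} A.~Czumaj, A.~Filtser, S.~H.-C.~Jiang, R.~Krauthgamer, P.~Vesel\'y and M.~Yang. Streaming facility location in high dimension via geometric hashing. arXiv:2204.02095, 2022.
\bibitem[CS26]{CS26} E.~Cohen and U.~Stemmer. No escape from the quadratic barrier: Adaptive attacks on linear $\ell_2$ sketches. arXiv:2610.25008, 2026.
\bibitem[DGK+20]{DGK20} O.~Dunkelman, Z.~Geyzel, C.~Keller, N.~Keller, E.~Ronen, A.~Shamir and R.~Tessler. Error resilient space partitioning. arXiv:2008.03675, 2020.
\bibitem[EMM20]{EMM20} O.~Etesami, S.~Mahloujifar and M.~Mahmoody. Computational concentration of measure: Optimal bounds, reductions, and more. SODA 2020.
\bibitem[FLS22]{FLS22} N.~Fleischhacker, K.~G.~Larsen and M.~Simkin. Property-preserving hash functions for Hamming distance from standard assumptions. Eurocrypt 2022.
\bibitem[FS86]{FS86} A.~Fiat and A.~Shamir. How to prove yourself: Practical solutions to identification and signature problems. Crypto 1986.
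\bibitem[FS21]{FS21} N.~Fleischhacker and M.~Simkin. Robust property-preserving hash functions for Hamming distance and more. Eurocrypt 2021.
\bibitem[HLTW22]{HLTW22} J.~Holmgren, M.~Liu, L.~Tyner and D.~Wichs. Nearly optimal property preserving hashing. Crypto 2022.
\bibitem[HW13]{HW13} M.~Hardt and D.~Woodruff. How robust are linear sketches to adaptive inputs? STOC 2013.
\bibitem[IW18]{IW18} P.~Indyk and T.~Wagner. Approximate nearest neighbors in limited space. COLT 2018.
\bibitem[KORW08]{KORW08} G.~Kindler, R.~O'Donnell, A.~Rao and A.~Wigderson. Spherical cubes and rounding in high dimensions. FOCS 2008.
\bibitem[MPX13]{MPX13} G.~Miller, R.~Peng and S.~C.~Xu. Parallel graph decompositions using random shifts. SPAA 2013.
\bibitem[Nel73]{Nel73} E.~Nelson. The free Markoff field. J.~Funct.~Anal.~12, 1973.
\bibitem[Tal96]{Tal96} M.~Talagrand. Transportation cost for Gaussian and other product measures. Geom.~Funct.~Anal.~6, 1996.
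\bibitem[Ver12]{Ver12} R.~Vershynin. Introduction to the non-asymptotic analysis of random matrices. In \emph{Compressed Sensing}, Cambridge University Press, 2012.
\end{thebibliography}

\appendix
\section{Deferred Proofs from Section~\ref{sec:partition}}\label{sec:deferred}

For a label $a=(a',a'')$ of an internal node $\nu$, write $c(a)=e^z_{\nu'}(a')+e^z_{\nu''}(a'')$. Then $\min_ac(a)=0$, and $E^z_\nu(a)$ differs from $c(a)-B_\nu(a)$ by a term that does not depend on $a$.

\begin{proof}[Proof of Lemma~\ref{lem:cand}]
We have $W_0(t)\le1/20$, so a label in the list of leaf $i$ has $(z_i-a)^2\le1/4+1/20<0.55^2$. At level $j\ge1$, the minimum of $c-B_\nu$ is at most $0$, and hence $e^z_\nu(a)\ge c(a)-Lu_j$. A label in the list therefore has $c(a)\le W_j(t)+Lu_j=W_{j-1}(t)$, so both of its halves are in the lists of the children. The last statement follows by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:success}]
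Let $N_\nu(t)$ be the number of labels of $\nu$ with excess at most $t$. We show by induction on the level $j$ that for all $t\ge0$,
\begin{equation}\label{eq:count}
\E N_\nu(t)\le\kappa_j\,q^{-t/u_j},\qquad\text{where }\kappa_0=2\text{ and }\kappa_j=q^{-1}+0.01\text{ for }j\ge1 .
\end{equation}
At a leaf, $N_\nu(t)\le1+2\sqrt{t+1/4}\le2e^t$. This suffices, as $u_0\le1/40\le\ln(1/q)$.

Let $j\ge1$, write $u=u_j$, and condition on all bonuses at the nodes below $\nu$. Fix a label $a$, condition also on the bonuses of the other labels of $\nu$, and set
\[ D=c(a)-\min_{b\ne a}\,(c(b)-B_\nu(b)). \]
The label $a$ has excess at most $t$ exactly when $B_\nu(a)\ge D-t$, and this has probability at most $\min\{1,q^{(D-t)/u}\}$. It is the unique minimizer exactly when $B_\nu(a)>D$. There are two cases.

\textbf{Case I:} $D<Lu$. The probability that $a$ is the unique minimizer is $1$ if $D<0$, and is at least $q^{1+D/u}$ otherwise. So the probability that $a$ has excess at most $t$ is larger by a factor of at most $q^{-1-t/u}$.

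\textbf{Case II:} $D\ge Lu$. Then also $D\ge c(a)$. This is clear if $c(a)=0$, and otherwise some $b\ne a$ has $c(b)=0$. Thus $D\ge\frac\alpha4Lu+(1-\frac\alpha4)c(a)$. The probability that $a$ has excess at most $t$ is therefore at most $q^{-t/u}q^{\alpha L/4}e^{-\beta c(a)}$, where $\beta=(1-\frac\alpha4)\ln(1/q)/u$.

At most one label is the unique minimizer. Let $Z_{\nu'}=\sum_{a'}\exp(-\beta e^z_{\nu'}(a'))$, and define $Z_{\nu''}$ likewise. These two variables are independent, so summing over $a$ and removing the conditioning gives
\[ \E N_\nu(t)\le q^{-t/u}\left(q^{-1}+q^{\alpha L/4}\,\E Z_{\nu'}\,\E Z_{\nu''}\right). \]
Put $\beta_0=\ln(1/q)/u_{j-1}$. Then $\beta/\beta_0=(1-\frac\alpha4)(1+\alpha)\ge1+\frac\alpha2$. By induction,
\[ \E Z_{\nu'}=\int_0^\infty\beta e^{-\beta t}\,\E N_{\nu'}(t)\,dt\le\frac{2\beta}{\beta-\beta_0}\le\frac6\alpha , \]
and the same holds for $\nu''$. The choice of $L$ now gives~\eqref{eq:count}.

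By~\eqref{eq:count}, each of the $2k-1$ lists has expected size at most $2q^{-2L/\alpha}$. Their total size thus exceeds $K$ with probability at most $0.01$. The list of the root is nonempty and has size $N_\nu(u_h)$, so it has more than one label with probability at most $(q^{-1}+0.01)q^{-1}-1<0.08$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:stable}]
We show, from the leaves up, that each list for $(z+\delta,t')$ is contained in the corresponding list for $(z,t)$. This suffices because lists are never empty.

Let $a$ be in the list of a node $\nu$ at level $j$ for $(z+\delta,t')$. Then $a$ is a candidate for $(z,t)$. At a leaf this holds because $0.55+0.4\le1$, and at an internal node it holds by Lemma~\ref{lem:cand} and induction. Let $b$ minimize $E^z_\nu$, so that $b$ is also a candidate for $(z,t)$. Every label $a_0$ of $\nu$ satisfies
\[ E^{z+\delta}_\nu(a_0)-E^z_\nu(a_0)=2\langle\delta_\nu,z_\nu-a_0\rangle+\norm{\delta_\nu}^2 . \]
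Applying this to $a$ and $b$ gives
\[ e^z_\nu(a)=E^z_\nu(a)-E^z_\nu(b)\le E^{z+\delta}_\nu(a)-E^{z+\delta}_\nu(b)+(t-t')\le W_j(t')+(t-t')=W_j(t).\qedhere \]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
The running time and the bound on $\epsilon$ follow from the bounds on $K$ and $u_h$. Put $z=(Rx+\sigma)/\Delta$ and $\delta=R(y-x)/\Delta$. In (i), both $z$ and $z+\delta$ are within $\ell_\infty$ distance $1$ of the common cell, by Lemma~\ref{lem:cand}. Hence $\norm{x-y}_\infty\le2\Delta$. In (ii) we have $\norm\delta_1\le\epsilon\le u_h/8$, and the two margins differ by at least $u_h/2$. The claim follows from Lemmas~\ref{lem:cand} and~\ref{lem:stable}.

The event in (iii) is decided by two runs of $\Locate$, which adaptively read at most $2K^2$ bonuses. We may therefore compute its probability with fully random bonuses. For every $R$, the fractional part of $z$ is uniform on $\{0,\frac1\Delta,\ldots,\frac{\Delta-1}\Delta\}^k$. For every $R$ and $\sigma$, translating all labels by $\lfloor z\rfloor$ leaves the bonuses fully random. So the fractional part and the translated bonuses are jointly independent of $R$. They determine whether $\Locate(z,u_h)\ne\bot$, and they determine the vectors $z_\nu-a$ for all candidates.

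Condition on them, and suppose that the run succeeds. There are at most $K^2$ candidates. For each of them, $\langle\delta_\nu,z_\nu-a\rangle$ is a sum with independent random signs, whose coefficients have Euclidean norm at most $\epsilon$. By Hoeffding's inequality, it exceeds $u_h/4$ in absolute value with probability at most $2\exp(-u_h^2/(32\epsilon^2))\le1/(100K^2)$. By Lemmas~\ref{lem:success} and~\ref{lem:stable}, the total failure probability is at most $0.09+0.01$.
\end{proof}

\section{Lower Bound for Robust Hashing}\label{sec:lb}

Here we prove Theorem~\ref{thm:lb}. It suffices to attack a one-input scheme with a fixed key.

\subsection{Preliminaries}

Note that $d\ge2000$. Set
\[ \Lambda=4(m+6)\le28m,\qquad\theta=20\Lambda/d<1,\qquad\rho=\sqrt{1-\theta},\qquad r=7\Lambda\sqrt d . \]
The bound on $m$ implies $\xi r\le d^{3/2}/10$. For a real number $t$, let $[t]$ be the element of $\{-d^2\ldots d^2\}$ nearest to $dt$. We apply this map to vectors coordinatewise. For a digest $v$ and $y\in\R^d$, let $f_v(y)=1$ if $\Eval(v,[y])\le\xi r$, and $f_v(y)=0$ otherwise. With $v=\Hash([x])$, the pair $([x],[y])$ is violating in each of the following situations:
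\begin{align}
f_v(y)&=0\quad\text{and}\quad\norm{[x]-[y]}\le r, \label{eq:near}\\
f_v(y)&=1\quad\text{and}\quad\norm{[x]-[y]}_1>d^2/10. \label{eq:far}
\end{align}

Let $\gamma$ be the standard Gaussian measure on $\R$. In any dimension, write $TU(x)=\E\,U(\rho x+\sqrt\theta g)$, where $g$ is a standard Gaussian vector. We use two inequalities for bounded measurable functions $U:\R\to\R$.

The first is Talagrand's transportation inequality~\cite{Tal96}, in the dual form of~\cite{BG99}:
\begin{equation}\label{eq:tal}
\int\exp\Big(\inf_w\big\{U(w)+(w-t)^2/2\big\}\Big)\,d\gamma(t)\le\exp\Big(\int U\,d\gamma\Big).
\end{equation}

The second is a well-known limiting case of Nelson's theorem~\cite{Nel73}. That theorem states that $\norm{T\phi}_{p'}\le\norm\phi_p$ whenever $p>1$ and $p'-1=(p-1)/\rho^2$, where norms are with respect to $\gamma$. Take $\phi=e^{U/p}$, use $T\phi\ge e^{TU/p}$, and let $p\to\infty$. This gives $\norm{e^{TU}}_{1/\rho^2}\le\norm{e^U}_1$. Since $\rho^2+\theta=1$, H\"older's inequality then shows that every $\psi\ge0$ satisfies
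\begin{equation}\label{eq:hyp}
\int e^{TU}\psi^\theta\,d\gamma\le\Big(\int e^U\,d\gamma\Big)\Big(\int\psi\,d\gamma\Big)^\theta .
\end{equation}

\subsection{Finding a Near Point That Is Rejected}

Fix a measurable $f:\R^d\to\{0,1\}$. Let $G_i(w_1,\ldots,w_i)$ be the Gaussian average of $f(w_1,\ldots,w_i,\cdot)$ over the last $d-i$ coordinates.

\paragraph{Subroutine Steer:}
The input is $g\in\R^d$. For $i=1,\ldots,d$, choose $w_i$ to minimize
\[ (w_i-g_i)^2/2-\Lambda G_i(w_1,\ldots,w_i) \]
up to additive error $1/d$, without looking at $g_{i+1},\ldots,g_d$. Output $w$.

\begin{lemma}\label{lem:steer}
If $\int f\,d\gamma^d\ge1/4$ and $g\sim\gamma^d$, then
$\Pr\big[f(w)=0\text{ or }\norm{w-g}^2>2\Lambda\big]\le e^{1-\Lambda/4}$.
\end{lemma}
\begin{proof}
Let $X_i=\exp\big(\sum_{j\le i}(w_j-g_j)^2/2-\Lambda G_i(w_1,\ldots,w_i)\big)$. Condition on the first $i-1$ steps, and apply~\eqref{eq:tal} to $U=-\Lambda G_i(w_1,\ldots,w_{i-1},\cdot)$. This shows that the conditional expectation of $X_i$ is at most $e^{1/d}X_{i-1}$. Hence $\E X_d\le eX_0\le e^{1-\Lambda/4}$. In either of the two bad events, $X_d=\exp(\norm{w-g}^2/2-\Lambda f(w))\ge1$, and Markov's inequality completes the proof.
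\end{proof}

\subsection{Finding a Far Point That Is Accepted}

Again fix a measurable $f:\R^d\to\{0,1\}$. Let $F_i$ be the result of applying $T$ to $f$ in the last $d-i$ coordinates only, so that $F_0=Tf$ and $F_d=f$.

\paragraph{Subroutine Resample:}
The input is $x\in\R^d$. For $i=1,\ldots,d$, draw $y_i$ from the distribution proportional to
\[ \exp\big(\Lambda F_i(y_1,\ldots,y_{i-1},t,x_{i+1},\ldots,x_d)\big)\,d\gamma(t). \]
Output $y$.

\begin{lemma}\label{lem:resample}
If $x\sim\gamma^d$, then
\[ \Pr\big[Tf(x)\ge1/4\text{ and }f(y)=0\big]\le e^{-\Lambda/4},\qquad\Pr\big[\norm{[x]-[y]}_1\le d^2/10\big]\le e^{-\Lambda}. \]
\end{lemma}
\begin{proof}
Let $\psi:\R^2\to[0,1]$ satisfy $\int\psi(s,t)\,d\gamma(s)\le a$ for all $t$. Define measures $\mu_0,\ldots,\mu_d$ on $\R^d$ by
\[ \int\phi\,d\mu_i=\E\Big[e^{\Lambda F_0(x)}\prod_{j\le i}\psi(x_j,y_j)^\theta\cdot\phi(y_1,\ldots,y_i,x_{i+1},\ldots,x_d)\Big]. \]
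We claim that $\mu_i$ has density at most $a^{\theta i}e^{\Lambda F_i}$ with respect to $\gamma^d$. This is an equality for $i=0$.

For the inductive step, fix all coordinates but the $i$th, and let $U$ be the restriction of $\Lambda F_i$ to this line. The restriction of $\Lambda F_{i-1}$ to the line is $TU$. Step $i$ replaces the coordinate $s$ by a coordinate $t$ with density $e^{U(t)}/\int e^Ud\gamma$, and multiplies the weight by $\psi(s,t)^\theta$. So the density of $\mu_i$ at $t$ is at most
\[ a^{\theta(i-1)}\,e^{U(t)}\cdot\frac{\int e^{TU(s)}\psi(s,t)^\theta\,d\gamma(s)}{\int e^U\,d\gamma}\le a^{\theta i}e^{U(t)}, \]
by~\eqref{eq:hyp}. This proves the claim.

First take $\psi=1$ and $\phi=1-f$. The claim gives $\E[e^{\Lambda Tf(x)}(1-f(y))]\le1$, which implies the first bound.

Next take $\psi(s,t)=\exp(-|[s]-[t]|/d)$ and $\phi=1$. For $|s|\le d$, the number $[s]/d$ is within $1/(2d)$ of $s$. The Gaussian density is at most $1/\sqrt{2\pi}$, so
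\[ \int\psi(s,t)\,d\gamma(s)\le e^{1/(2d)}\sqrt{2/\pi}+\gamma(\{|s|>d\})\le e^{-1/5}. \]
The claim gives $\E\exp(-\theta\norm{[x]-[y]}_1/d)\le e^{\Lambda-\theta d/5}$. By Markov's inequality, the second probability is at most $e^{\Lambda-\theta d/10}=e^{-\Lambda}$.
\end{proof}

\subsection{Conclusion}

The adversary draws independent $z,g\sim\gamma^d$, and sets
\[ x=\sqrt\rho\,z+\sqrt{1-\rho}\,g,\qquad v=\Hash([x]). \]
Thus $x\sim\gamma^d$. It then produces two points. The first is the output of Resample on $x$, with the function $f_v$. The second is $\sqrt\rho\,z+\sqrt{1-\rho}\,w$, where $w$ is the output of Steer on $g$, with the function
\[ \bar f_{v,z}(w)=1-f_v(\sqrt\rho\,z+\sqrt{1-\rho}\,w). \]
If one of the two points $y$ satisfies~\eqref{eq:near} or~\eqref{eq:far}, the adversary outputs $([x],[y])$.

The digest $v$ depends on $x$, so we apply each lemma to every fixed digest and take a union bound. For either lemma, the total failure probability is at most $2^me^{1-\Lambda/4}<0.01$. Let $P=\E[Tf_v(x)]$, with $v=\Hash([x])$.

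\textbf{Case I:} $P\ge1/2$. Then $Tf_v(x)\ge1/4$ with probability at least $1/3$. By Lemma~\ref{lem:resample} and the union bound, the first point satisfies~\eqref{eq:far} with probability at least $1/3-0.01$.

\textbf{Case II:} $P<1/2$. Let $x'=\sqrt\rho\,z+\sqrt{1-\rho}\,g'$ for an independent $g'\sim\gamma^d$. Conditioned on $x$, the point $x'$ is Gaussian with mean $\rho x$ and covariance $\theta I$. Hence $\int\bar f_{v,z}\,d\gamma^d$ has expectation $1-P>1/2$, and it is at least $1/4$ with probability at least $1/3$. For each $z$, apply Lemma~\ref{lem:steer} to all digests that satisfy this inequality. With probability at least $1/3-0.01$, the second point $y$ has $f_v(y)=0$ and $\norm{x-y}^2\le2\Lambda(1-\rho)\le2\Lambda\theta$. In that event
\[ \norm{[x]-[y]}\le d\sqrt{2\Lambda\theta}+\sqrt d=\Lambda\sqrt{40d}+\sqrt d\le r, \]
which is~\eqref{eq:near}.

\paragraph{Running time.}
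As functions of the $i$th coordinate, $F_i$ and $G_i$ are constant on each of the $2d^2+1$ intervals determined by the rounding. Each value is the probability of an event that can be sampled with one call to $\Eval$. With $\mathrm{poly}(d)$ fresh samples, we estimate all the values that are needed to within $1/(200\Lambda d)$, except with probability $0.01$. For the analysis, replace any inaccurate estimate by the exact value.

Given these estimates, Steer finds a valid $w_i$ by trying, in each interval, a point nearly closest to $g_i$. Resample only needs to choose an interval. Doing so with the estimated weights changes the distribution of each step by at most $1/(100d)$ in total variation, for a total of $0.01$. Handling the Gaussian variables with $\mathrm{poly}(d)$ bits of precision costs at most another $0.01$. The attack therefore runs in polynomial time and succeeds with probability at least $1/3-0.04>1/4$. \qed

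\end{document}
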